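\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\quad}
\newcommand{\prend}{\hfill$\square$\par\vspace{3mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CU}{{\cal U}}
\newcommand{\CY}{{\cal Y}}
\newcommand{\FA}{\mathfrak A}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}
\title{A Short Proof of Miyamoto's Semi-Rigidity Theorem for $C_2$-cofinite Vertex Operator Algebras}
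\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a simple $C_2$-cofinite vertex operator algebra $V$ of CFT type such that every simple module has a nonzero $V$-valued pairing with some simple module. Miyamoto's theorem says that if the $S$-transform of the trace function of $V$ involves no pseudo-traces, then $V$ is semi-rigid and every simple module occurs in this transform. We give a short proof. The first assertion comes from counting braids and does not need the assumption on $S$. The second comes from one identity between finite-dimensional traces and Jacobson's density theorem. No dual objects are constructed, and the only genus-one results we quote concern Zhu's one-point functions.
\end{abstract}

\section{Introduction}
Throughout, $V$ is a vertex operator algebra of central charge $c$ which is simple, $C_2$-cofinite and of CFT type. It need not be isomorphic to its restricted dual $V'$. Modules are finitely generated, and $\boxtimes$ is their fusion product. We omit the associativity and unit isomorphisms from the notation. The theorem we prove has two hypotheses.

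\medskip\noindent
Hypothesis I:\quad Each simple module $W$ admits a nonzero homomorphism $W\boxtimes\tW\to V$ for some simple module $\tW$.

\medskip
Let $P$ be the projective cover of $V$. Following Miyamoto \cite{M}, a simple module $W$ is {\bf semi-rigid} if one can choose epimorphisms $e:W\boxtimes\tW\to V$, $\bar e:\tW\boxtimes W\to V$ and a homomorphism $\rho:P\to\tW\boxtimes W$ so that both $\bar e\rho$ and the composite
\begin{equation}\label{Z}
Z:\ W\boxtimes P\xrightarrow{\ \id\boxtimes\rho\ }W\boxtimes\tW\boxtimes W\xrightarrow{\ e\boxtimes\id\ }W
\end{equation}
are surjective. If this holds for every simple $W$, then $V$ is called semi-rigid.

The trace function of a module $U$ is
$$\Psi_U(v,\tau)=\Tr_U\,o(v)q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},$$
where $o(v)$ is the weight-preserving mode of $v\in V$. Its $S$-transform is $S(\Psi_U)(v,\tau)=(-1/\tau)^k\Psi_U(v,-1/\tau)$ for $v$ of weight $k$ in Zhu's grading (see \S2.3). Trace functions are additive along composition series, so the assumption that $S(\Psi_V)$ is a linear combination of trace functions takes the following form.

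\medskip\noindent
Hypothesis II:\quad $S(\Psi_V)=\sum_U\lambda_U\Psi_U$ with $\lambda_U\in\C$, where $U$ runs over the simple modules up to isomorphism.

\medskip
Our purpose is to give a simpler proof of the main result of \cite{M}.

\medskip\noindent
{\bf Main Theorem}\quad{\it Under Hypotheses I and II, $V$ is semi-rigid and none of the coefficients $\lambda_U$ vanishes.}

\medskip
Miyamoto's proof follows Moore--Seiberg \cite{MS} and Huang \cite{H2}. It carries a logarithmic intertwining operator around a torus and then fuses it again with its partner. The method was developed further in \cite{CM} and \cite{Mc1}, using the theory of genus-one correlation functions \cite{H1,F}. Recently Wang and Yang \cite{WY} used it to deduce rationality from Hypothesis II alone. Their route to the Main Theorem passes through the invertibility of $V'$, a rigidity criterion in terms of internal Homs, and a formula for every $S(\Psi_U)$. In another direction, Etingof and Penneys \cite{EP} proved rigidity of non-negligible objects of moderate growth by counting braids. McRae \cite{Mc2} presents an extension of their count, which he attributes to ChatGPT prompted by B.~Gui. Together with the rigidity criterion of \cite{Mc1}, it gives rigidity without Hypothesis II when $V\cong V'$.

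We do not recover the stronger conclusions of these papers. Our point is that the Main Theorem needs much less.

In \S3 we prove semi-rigidity from Hypothesis I alone. The comparison of $n!$ with exponential growth is due to \cite{EP}, and the use of an object mapping onto the unit appears in \cite{Mc2}. We apply the count directly to $\rho$ and close one strand at a time, in an order that produces only positive crossings. This removes the duality functor, the twist and the rigidity criterion.

In \S4 and \S5 we show $\lambda_U\ne0$. We keep the Moore--Seiberg--Huang idea that $S$ exchanges the two cycles of a torus. Lemmas \ref{conv} and \ref{insert} adapt the differential equation and recursion techniques of \cite{Zh,H1}. The simplification is that the two operators are never fused again. Instead we compare coefficients and isolate individual modules by the density theorem. So we need neither rigidity nor the genus-one theory of intertwining operators. The one genus-one convergence statement required beyond Zhu's concerns an ordinary power series, and we prove it. No result of \cite{M,CM,EP,Mc1,Mc2,WY} is used.

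\section{Preliminary results}
This section lists the standard facts that we quote. None of them depends on the two hypotheses.

\subsection{Fusion products}
The following can be found in \cite{H3} and \cite{HLZ}.

There are finitely many simple modules. On a simple module $X$, the operator $L(0)$ is semisimple with eigenvalues in $h_X+\N$, where $h_X$ is the lowest weight. Every module $M$ has finite length and a projective cover, and is the direct sum of finite-dimensional generalized $L(0)$-eigenspaces $M_r$. We write $\pi_r$ for the projection onto $M_r$, and $\Tr_{M_r}f$ for the trace of $\pi_rf$ on $M_r$.

Intertwining operators may contain logarithms, but those among simple modules do not. Each intertwining operator of type $\binom{C}{A\ B}$ equals $f\CY^{\boxtimes}_{A,B}$ for a unique homomorphism $f:A\boxtimes B\to C$. The vectors $\pi_r\CY^{\boxtimes}_{A,B}(a,1)b$ span $(A\boxtimes B)_r$. The product $\boxtimes$ is right exact in each variable and makes the modules a braided monoidal category with unit $V$. We denote the braiding by $\sigma_{A,B}$.

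The matrix coefficients of
$$\CY^{\boxtimes}_{A,B\boxtimes C}(a,z_1)\CY^{\boxtimes}_{B,C}(b,z_2)
\quad\mbox{and}\quad
\CY^{\boxtimes}_{A\boxtimes B,C}(\CY^{\boxtimes}_{A,B}(a,z_1-z_2)b,z_2)$$
converge absolutely to multivalued holomorphic functions on $|z_1|>|z_2|>0$ and $|z_2|>|z_1-z_2|>0$, respectively. The associativity isomorphism identifies them for real $z_1>z_2>z_1-z_2>0$, with real logarithms. These series have exponents in finitely many cosets of $\Z$ and bounded powers of logarithms. The coefficients of such a series are determined by its sum.

\subsection{Modes}
For an intertwining operator $\CY$ we abbreviate $\CY(a,1)$ to $\CY(a)$. The $L(0)$-conjugation formula \cite{HLZ}, with $\log e^z=z$, and the Jacobi identity give
\begin{gather}
\CY(e^{zL(0)}a,e^z)=e^{zL(0)}\CY(a)e^{-zL(0)},\label{conj}\\
[v_n,u_m]=\sum_{j\ge0}\binom nj(v_ju)_{n+m-j},\qquad
[v_n,\CY(a)]=\sum_{j\ge0}\binom nj\CY(v_ja),\label{comm}\\
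\CY(v_{-1}a)=\sum_{m<0}v_m\CY(a)+\sum_{m\ge0}\CY(a)v_m\label{normal}
\end{gather}
for $u,v\in V$.

Let $\FA$ be the free associative algebra on the modes $v_n$ of homogeneous vectors $v\in V$, graded by $\deg v_n=\wt v-n-1$. The simple $V$-modules are pairwise inequivalent simple $\FA$-modules with only scalar endomorphisms. Applying Jacobson's density theorem to their direct sum and taking a homogeneous component, we obtain:

\medskip\noindent
{\bf Density.}\quad{\it Let $X$ be simple, $d\in\Z$, and let $\varphi:X_r\to X_{r+d}$ be linear. Some element of $\FA$ of degree $d$ acts as $\varphi$ on $X_r$ and as zero on $N_r$ for every simple $N\not\cong X$.}

\subsection{Trace functions}
For an intertwining operator among simple modules, put $\CY[a,z]=\CY(e^{zL(0)}a,e^z-1)$. There is an operator $\CU=\exp(\sum_{j>0}c_jL(j))$, with universal constants $c_j$, such that $\CU\CY(a,z)\CU^{-1}=\CY[\CU a,z]$; see \cite{Zh} and \cite[\S1]{H1}. Thus the operators $\CY[\cdot,z]$ and $Y[v,z]=\sum v[n]z^{-n-1}$ satisfy the usual axioms, with $L[n]=\CU L(n)\CU^{-1}$ in place of $L(n)$. Zhu's grading is $V_{[k]}=\CU V_k$.

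A simple module $W$ is $C_2$-cofinite \cite[Proposition 5.2]{ABD}. Conjugating by $\CU$, we see that the vectors $v[-2]w$ span a subspace of finite codimension in $W$.

The Weierstrass function of the lattice $2\pi i(\Z+\Z\tau)$ is
\begin{equation}\label{wp}
\wp(z)=\frac1{12}+\frac{e^z}{(e^z-1)^2}+\sum_{n\ge1}\frac{nq^n}{1-q^n}(e^{nz}+e^{-nz}-2).
\end{equation}
Write $\wp(z)=z^{-2}+\sum_{m\ge0}g_m(q)z^m$ and $\wp_m=\wp^{(m)}/m!$. By \cite{Zh} and \cite{DLM}, for a simple module $X$ the series $\Psi_X(v,\tau)$ converges for $0<|q|<1$, and
\begin{equation}\label{zhu}
\Psi_X\bigl(\Res_u\wp_m(u)Y[a,u]v,\tau\bigr)=0\qquad(a,v\in V,\ m\ge0).
\end{equation}
The case $m=0$ is Zhu's relation. The others follow on replacing $a$ by $L[-1]^ma$.

\section{Braids and semi-rigidity}
In this section and the next, $W$ and $\tW$ are simple modules and $e:W\boxtimes\tW\to V$ is a nonzero homomorphism. Since $V$ is simple, $e$ and $\bar e=e\,\sigma_{\tW,W}$ are surjective. Since $P$ is projective, we can choose $\rho:P\to\tW\boxtimes W$ with $\bar e\rho$ surjective.

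\begin{prn}\label{braid}
The homomorphism $Z$ in \eqref{Z} is nonzero.
\end{prn}

\pr
Put $E_n=\End_V(W^{\boxtimes n})$. Let $C$ be the largest length of $W\boxtimes X$ for $X$ simple. By right exactness, $W^{\boxtimes n}$ has length at most $C^n$, so $\dim E_n\le C^{2n}$. We assume $Z=0$ and show that $\dim E_n\ge n\dim E_{n-1}$ for $n\ge2$. This gives $n!\le C^{2n}$ for all $n$, which is absurd.

Let $\sigma_i\in E_n$ be the braiding of the factors $i$ and $i+1$. For $f\in E_n$, close the first strand:
$$T(f)=(\bar e\boxtimes\id)(\id_{\tW}\boxtimes f)(\rho\boxtimes\id):\ P\boxtimes W^{\boxtimes(n-1)}\to W^{\boxtimes(n-1)}.$$
Then $T(1)=\bar e\rho\boxtimes\id$ is surjective, and
\begin{equation}\label{bimod}
T\bigl((\id_W\boxtimes g)f(\id_W\boxtimes h)\bigr)=g\,T(f)\,(\id_P\boxtimes h)\qquad(g,h\in E_{n-1}).
\end{equation}
The hexagon axiom and the naturality of $\sigma$ give
\begin{align*}
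(\bar e\boxtimes\id_W)(\id_{\tW}\boxtimes\sigma_{W,W})(\rho\boxtimes\id_W)
&=(e\boxtimes\id_W)\,\sigma_{\tW\boxtimes W,W}\,(\rho\boxtimes\id_W)\\
&=Z\sigma_{P,W}=0.
\end{align*}
Hence $T(\sigma_1)=0$.

Set $b_0=1$ and $b_i=\sigma_i\cdots\sigma_2\sigma_1$ for $0<i<n$. The braid relations imply $\sigma_kb_i=b_i\sigma_{k+1}$ for $1\le k<i$. So for $j<i$,
$$b_j^{-1}b_i=(\sigma_i\cdots\sigma_2)\,\sigma_1\,(\sigma_{j+1}\cdots\sigma_2)^{-1},$$
where empty products are $1$. Both outer factors lie in $\id_W\boxtimes E_{n-1}$.

Suppose that $\sum_{i=0}^{n-1}b_i(\id_W\boxtimes f_i)=0$ with $f_i\in E_{n-1}$ not all zero, and let $j$ be the least index with $f_j\ne0$. Multiply on the left by $b_j^{-1}$ and apply $T$. By \eqref{bimod} the terms with $i>j$ vanish, leaving $f_jT(1)=0$. As $T(1)$ is surjective, $f_j=0$, a contradiction. Thus $E_{n-1}^{\oplus n}$ embeds linearly in $E_n$.
\prend

\section{Transformations}
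From now on $\CY=e\,\CY^{\boxtimes}_{W,\tW}$, and $X$ denotes a simple module.

\subsection{A power series}
Let $w\in W$ and $\tw\in\tW$ be $L[0]$-eigenvectors whose eigenvalues have sum $\Delta$. Then $z^\Delta\CY[w,z]\tw=\sum_{k\ge0}v^{(k)}z^k$ with $v^{(k)}\in V_{[k]}$. Define
$$F_X(z,q)=q^{c/24-h_X}\sum_{k\ge0}\Psi_X(v^{(k)},\tau)\,z^k\ \in\C[[z,q]].$$
Put $\Omega=\C\setminus\{i\theta\mid\theta\in\R,\ |\theta|\ge2\pi\}$ and
$$D=\{(z,q)\in\Omega\times\C\mid |q|<e^{-|\re z|}\}.$$

\begin{lmm}\label{conv}
$F_X$ is the Taylor series at the origin of a holomorphic function on $D$.
\end{lmm}

\pr
Write $F(w,\tw)$ for $F_X$ to show the dependence on the vectors, and let $a\in V_{[p]}$. For $f(u)=u^m$ or $(u-z)^m$ with $m\in\Z$, the Jacobi identity reads
\begin{align*}
\Res_uf(u)Y[a,u]\CY[w,z]\tw
={}&\CY[\Res_uf(z+u)Y[a,u]w,z]\tw\\
&+\CY[w,z]\Res_uf(u)Y[a,u]\tw.
\end{align*}
Here $f$ is expanded in ascending powers of $z$ on the left and of $u$ on the right. After multiplication by $z^{\Delta+p+1}$, both sides lie in $z^{m+2}V[[z]]$. We may therefore sum over $m$ and take $f(u)=\wp(u-z)$ or $\wp(u)$. In both cases $\Psi_X$ kills the left side by \eqref{zhu}, and we get
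\begin{align*}
F(a[-2]w,\tw)&=-\sum_{m\ge0}z^{m+2}\bigl(g_mF(a[m]w,\tw)+\wp_m(-z)F(w,a[m]\tw)\bigr),\\
F(w,a[-2]\tw)&=-\sum_{m\ge0}z^{m+2}\bigl(\wp_m(z)F(a[m]w,\tw)+g_mF(w,a[m]\tw)\bigr).
\end{align*}
These sums are finite, and their coefficients are holomorphic on $D$ by \eqref{wp}. The pairs of vectors on the right have smaller total weight than those on the left. Since $W$ and $\tW$ are $C_2$-cofinite, induction on $\Delta$ shows that finitely many of the $F(w,\tw)$ generate all of them over the ring of holomorphic functions on $D$.

Arrange these generators in a column ${\bf F}=\sum_k{\bf F}_k(q)z^k$. Each ${\bf F}_k$ is holomorphic for $|q|<1$ by \S2.3. From $z\partial_zF(w,\tw)=\Delta F(w,\tw)+F(L[-1]w,\tw)$ we obtain
$$z\partial_z{\bf F}=M{\bf F},\qquad\mbox{that is,}\qquad(k-M_0){\bf F}_k=\sum_{j=1}^kM_j{\bf F}_{k-j},$$
where the matrix $M=\sum_jM_j(q)z^j$ is holomorphic on $D$. On a disc $|q|\le q_0<1$, Cauchy's estimate gives $\|M_j\|\le C^{j+1}$ for some $C>0$. Hence $\|{\bf F}_k\|\le\sum_{j=1}^kC^j\|{\bf F}_{k-j}\|$ for $k\ge2C$, and by induction $\|{\bf F}_k\|=O((2C)^k)$ uniformly on the disc. So ${\bf F}$ is holomorphic near $\{0\}\times\{|q|<1\}$. If $(z,q)\in D$, then the segment from $(0,q)$ to $(z,q)$ lies in $D$. Solving the linear differential equation along these segments extends ${\bf F}$ holomorphically to $D$.
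\prend

For fixed $z$, the slice of $D$ is a disc centered at $q=0$. Therefore
\begin{equation}\label{qexp}
q^{h_X}F_X(z,q)=\sum_{r\in h_X+\N}f_{X,r}(z)\,q^r\qquad((z,q)\in D,\ q\ne0),
\end{equation}
where $f_{X,r}$ is holomorphic on $\Omega$ and has Taylor series $\sum_k\Tr_{X_r}o(v^{(k)})z^k$ at $0$.

\subsection{Two expansions}
Let $\CY^{\rm op}(\tw,u)w=e^{uL(-1)}\CY(w,e^{-\pi i}u)\tw$ be the intertwining operator obtained by skew symmetry, and let $e^{\rm op}:\tW\boxtimes W\to V$ be the corresponding homomorphism. Set
$$\begin{array}{ll}
\CA_X=(e\boxtimes\id_X)\,\CY^{\boxtimes}_{W,\tW\boxtimes X},\qquad&\CB_X=\CY^{\boxtimes}_{\tW,X},\\[2mm]
\CC_X=(e^{\rm op}\boxtimes\id_X)\,\CY^{\boxtimes}_{\tW,W\boxtimes X},\qquad&\CD_X=\CY^{\boxtimes}_{W,X}.
\end{array}$$

\begin{lmm}\label{expand}
For $\re z>0$, with the principal branch of $z^{-\Delta}$,
\begin{align}
z^{-\Delta}f_{X,r}(z)&=e^{rz}\Tr_{X_r}\CA_X(w)e^{-zL(0)}\CB_X(\tw),\label{right}\\
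e^{\pi i\Delta}z^{-\Delta}f_{X,r}(-z)&=e^{rz}\Tr_{X_r}\CC_X(\tw)e^{-zL(0)}\CD_X(w).\label{left}
\end{align}
\end{lmm}

\pr
All four expressions are holomorphic for $\re z>0$, the right sides by \S2.1 and \eqref{conj}. So we may take $z$ small and positive. Let $Y^X$ be the vertex operator of $X$. The left side of \eqref{right} is the trace on $X_r$ of
$$Y^X(\CY(e^{zL(0)}w,e^z-1)\tw,1)=\CA_X(e^{zL(0)}w,e^z)\CB_X(\tw),$$
where the equality is associativity. With $u=1-e^{-z}$, the left side of \eqref{left} is the trace on $X_r$ of
\begin{align*}
Y^X(\CY(e^{-zL(0)}w,e^{-\pi i}u)\tw,1)&=Y^X(\CY^{\rm op}(\tw,u)e^{-zL(0)}w,1-u)\\
&=\CC_X(\tw)\CD_X(e^{-zL(0)}w,e^{-z}).
\end{align*}
Now apply \eqref{conj} to $\CA_X$ and $\CD_X$.
\prend

\subsection{The $S$-transformation}
For the rest of the paper we assume Hypothesis II. Put $\kappa=\exp(-2\pi ih_{\tW})$. For $r,s\in\C$, $\alpha,\beta\in\FA$, $w\in W$ and $\tw\in\tW$, define
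\begin{equation}\label{delta}
\begin{split}
\delta_{r,s}(\alpha,w,\beta,\tw)={}&\sum_X\lambda_X\Tr\bigl(\pi_r\alpha\CA_X(w)\,\pi_s\beta\CB_X(\tw)\bigr)\\
&-\kappa\sum_X\lambda_X\Tr\bigl(\pi_r\alpha\CD_X(w)\,\pi_s\beta\CC_X(\tw)\bigr).
\end{split}
\end{equation}
These are traces of operators of finite rank, on $X$ and on $W\boxtimes X$ respectively. In the first sum it is $\alpha$ that acts on the simple module $X$, while in the second it is $\beta$. We will show that $\delta_{r,s}$ always vanishes.

\begin{prn}\label{sym}
$\delta_{r,s}(1,w,1,\tw)=0$ for all $r,s,w,\tw$.
\end{prn}

\pr
By linearity we may take $w,\tw$ as in \S4.1. The weights of $V$ are integers, and $\tW\boxtimes V\cong\tW$ is simple. So for $X=V$, the shift $z\mapsto z+2\pi i$ multiplies \eqref{right} by $\kappa$. Let $\theta,\theta'>0$ with $\theta+\theta'=2\pi$, and let $z$ tend to $-i\theta'$. Summing over $r$ by \eqref{qexp}, we find
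\begin{equation}\label{vac}
\theta^{-\Delta}F_V(i\theta,q')=\kappa e^{\pi i\Delta}(\theta')^{-\Delta}F_V(-i\theta',q')\qquad(|q'|<1).
\end{equation}

Given $\xi,\eta>0$, put $t=(\xi+\eta)/2\pi$, $q=e^{-2\pi t}$ and $q'=e^{-2\pi/t}$. Hypothesis II at $\tau=it$, applied to each $v^{(k)}$, says that
$$\sum_X\lambda_Xq^{h_X}F_X(z,q)=(q/q')^{c/24}F_V(iz/t,q')$$
for $z$ near $0$. By Lemma \ref{conv} both sides are analytic on the interval $-2\pi t<z<2\pi t$, so they agree at $z=\xi$ and at $z=-\eta$. Thus \eqref{vac}, with $\theta=\xi/t$ and $\theta'=\eta/t$, becomes
$$\xi^{-\Delta}\sum_X\lambda_Xq^{h_X}F_X(\xi,q)=\kappa e^{\pi i\Delta}\eta^{-\Delta}\sum_X\lambda_Xq^{h_X}F_X(-\eta,q),\qquad q=e^{-\xi-\eta}.$$
Both sides are holomorphic for $\re\xi>0$, $\re\eta>0$, so the equality holds there. Call this function $\Phi(\xi,\eta)$. Put $x=e^{-\xi}$ and $y=e^{-\eta}$, with logarithms $-\xi$ and $-\eta$. By \eqref{qexp} and Lemma \ref{expand},
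\begin{equation}\label{Phi}
\begin{split}
\Phi&=\sum_ry^r\sum_X\lambda_X\Tr_{X_r}\CA_X(w)x^{L(0)}\CB_X(\tw)\\
&=\kappa\sum_sx^s\sum_X\lambda_X\Tr_{X_s}\CC_X(\tw)y^{L(0)}\CD_X(w).
\end{split}
\end{equation}

It remains to compare coefficients in these two iterated sums. The exponents $r,s$ lie in finitely many cosets of $\Z$. So by the first line, $\Phi$ is killed by a polynomial with simple roots in the shift $\eta\mapsto\eta+2\pi i$. By the second line, the same holds for $\xi\mapsto\xi+2\pi i$. The two shifts commute, so $\Phi$ is a finite sum of holomorphic joint eigenfunctions. Each of these is a monomial $x^sy^r$ times a single-valued holomorphic function on $0<|x|,|y|<1$. Laurent expansion now gives an absolutely convergent double series $\Phi=\sum_{r,s}\phi_{r,s}x^sy^r$.

In the first line of \eqref{Phi}, take the coefficient of $y^r$ and then that of $x^s(\log x)^0$. In the second, take the coefficient of $x^s$ and then that of $y^r(\log y)^0$. We get
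$$\sum_X\lambda_X\Tr_{X_r}\CA_X(w)\pi_s\CB_X(\tw)=\phi_{r,s}=\kappa\sum_X\lambda_X\Tr_{X_s}\CC_X(\tw)\pi_r\CD_X(w).$$
By cyclicity of the trace, this is the assertion.
\prend

\subsection{Inserting modes}

\begin{lmm}\label{insert}
$\delta_{r,s}(\alpha,w,\beta,\tw)=0$ for all $\alpha,\beta\in\FA$ and all $r,s,w,\tw$.
\end{lmm}

\pr
Take $\alpha,\beta$ to be monomials and use induction on their total length. Length zero is Proposition \ref{sym}.

The commutators \eqref{comm} reduce the number of modes by one and have the same form in every term of \eqref{delta}. By induction, moving a mode past another mode or past an intertwining operator therefore does not change the value of \eqref{delta}. Moving a mode $v_n$ of degree $d$ past a projection only shifts its index, since $\pi_rv_n=v_n\pi_{r-d}$. So it suffices to show that
$$\epsilon_{r,s}(n):=\delta_{r,s}(\alpha,w,\beta v_n,\tw)$$
vanishes, where the induction hypothesis applies to $\alpha,\beta$.

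Suppose first that $d=\deg v_n\ne0$. Carrying $v_n$ once around the trace gives $\epsilon_{r,s}(n)=\epsilon_{r-d,s-d}(n)$ for all $r,s$. But $\epsilon_{r-k,s-k}(n)=0$ for large integers $k$, because the weight spaces are then zero. Hence $\epsilon_{r,s}(n)=0$.

Now apply \eqref{normal} to $\CB_X$ and $\CC_X$. Only finitely many of its terms contribute to a trace between fixed weight spaces. Moving each $v_m$ to the left of the intertwining operator, we obtain
$$0=\delta_{r,s}(\alpha,w,\beta,v_{-1}\tw)=\sum_{m\in\Z}\epsilon_{r,s}(m).$$
Every term with $\deg v_m\ne0$ vanishes. So does the one remaining term, for which $\deg v_m=0$.
\prend

\section{Proof of the Main Theorem}
Let $W$ be simple, and choose $\tW$ and $e$ by Hypothesis I. The map $Z$ is nonzero by Proposition \ref{braid}, and hence surjective. Thus $V$ is semi-rigid.

For the second assertion, take any triple $(W,\tW,e)$ as in \S3 and any simple module $X$. Put
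$$K=\{b\in\tW\boxtimes X\mid\CA_X(w)b=0\mbox{ for all }w\in W\}.$$
This is a submodule by \eqref{comm}.

\begin{lmm}\label{support}
If $\lambda_X\ne0$, then $\lambda_U\ne0$ for every composition factor $U$ of $(\tW\boxtimes X)/K$.
\end{lmm}

\pr
Suppose $\lambda_U=0$ and put $s=h_U$. By density, some $\beta\in\FA$ of degree zero acts as the identity on $U_s$ and as zero on the weight $s$ subspace of every other simple module. For this $\beta$, every term of the second sum in \eqref{delta} vanishes.

Let $r,r'$ be weights of $X$ and let $\varphi:X_{r'}\to X_r$ be linear. By density again, some $\alpha\in\FA$ of degree $r-r'$ acts as $\varphi$ on $X_{r'}$ and as zero on the weight $r'$ subspace of every other simple module. Lemma \ref{insert} now reads
$$\lambda_X\Tr_{X_r}\varphi\,\pi_{r'}\CA_X(w)\beta\pi_s\CB_X(\tw)=0.$$
Since $r$, $r'$ and $\varphi$ are arbitrary, $\CA_X(w)\beta\pi_s\CB_X(\tw)=0$ for all $w,\tw$. The images of the operators $\pi_s\CB_X(\tw)$ span $(\tW\boxtimes X)_s$, so $\beta$ maps this space into $K$. Hence $\beta$ kills the weight $s$ subspace of $(\tW\boxtimes X)/K$ and of each of its subquotients. But $\beta$ is the identity on $U_s\ne0$, a contradiction.
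\prend

Since $\Psi_V\ne0$, there is a simple module $X$ with $\lambda_X\ne0$. Take $W=X$, with $\tW$ and $e$ from Hypothesis I and $\rho$ as in \S3. For $p\in P$ we have
$$\CA_X(w)\rho(p)=Z\,\CY^{\boxtimes}_{W,P}(w)p,$$
so $\rho(P)\not\subseteq K$ by Proposition \ref{braid}. Every nonzero quotient of the projective cover $P$ maps onto $V$. Hence $V$ is a composition factor of $(\tW\boxtimes X)/K$, and Lemma \ref{support} gives $\lambda_V\ne0$.

Finally, let $U$ be any simple module. Hypothesis I and the braiding provide a nonzero homomorphism $e:\widetilde U\boxtimes U\to V$. Apply Lemma \ref{support} to the triple $(\widetilde U,U,e)$ and $X=V$. Here $U\boxtimes V\cong U$ is simple and $\CA_V\ne0$, so $K=0$. Therefore $\lambda_U\ne0$, and the Main Theorem is proved.

\end{document}
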